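# Deligne's isomorphism and the Cappell–Miller torsion: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freixas i Montplet and Wentworth proved that, for flat line bundles on a compact Riemann surface, Deligne's Riemann–Roch isomorphism identifies the Quillen–Cappell–Miller logarithm with the intersection logarithm. We give a short proof that does not assume the unitary case. Both logarithms have constant mixed second derivatives. On the Jacobian their difference therefore has constant Laplacian, and so it is constant. The statement in families and the arithmetic Riemann–Roch formula follow.

## 1. Introduction

Let $X$ be a compact Riemann surface of genus $g$, with a base point $p$ and a hermitian metric. Write $\omega$ for its canonical bundle, $\lambda=\det H^0\otimes(\det H^1)^{-1}$ for the determinant of cohomology, and $\langle\ ,\ \rangle$ for the Deligne pairing. Deligne [De] constructed an isomorphism, canonical up to sign,
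$$\mathcal D_L:\ \big(\lambda(L)\otimes\lambda(\mathcal O)^{-1}\big)^{\otimes2}\xrightarrow{\ \sim\ }\langle L,L\otimes\omega^{-1}\rangle .$$

Let $\chi:\pi_1(X,p)\to\mathbb C^\times$ be a character. Let $L\to X$ and $L^c\to\overline X$ be the flat line bundles with holonomies $\chi$ and $\chi^{-1}$, trivialized at $p$.

A *logarithm* on a complex line is the logarithm, modulo $2\pi i\mathbb Z$, of a nonzero linear form. The source of $\mathcal D=\mathcal D_L\otimes\mathcal D_{L^c}$ carries two of them. The logarithm $\mathrm{LOG}_{CM}$ comes from the Cappell–Miller torsion [CM]. The Quillen logarithm $\mathrm{LOG}_Q$, defined at first for generic $\chi$, comes from Fay's holomorphic extension of analytic torsion [Fay]. The target carries the intersection logarithm $\mathrm{LOG}_{int}$. All three are recalled below.

**Theorem 1** (Freixas i Montplet–Wentworth [FW, Theorems 1.1 and 1.2]).

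*(a) For every $\chi$, $\ \mathrm{LOG}_{CM}=\mathrm{LOG}_{int}\circ\mathcal D$ modulo $\pi i\mathbb Z$.*

*(b) $\mathrm{LOG}_Q$ extends holomorphically to all $\chi$ and equals $\mathrm{LOG}_{CM}$.*

*(c) In families, $\mathcal D$ is flat for the Quillen and intersection connections.*

We use the same sign of Deligne's isomorphism on $X$ and $\overline X$, and prove (a) modulo $2\pi i\mathbb Z$. Arbitrary signs give the statement above.

**Previous proofs.** Both arguments in [FW] start from Deligne's theorem that $\mathcal D_L$ is an isometry in the unitary case, which rests on the curvature theorems for Quillen metrics [Q, BGS]. They control $\mathrm{LOG}_{int}$ through a refined Poincaré–Lelong formula and the theory of intersection connections of [FW0]. Holomorphy of the Cappell–Miller torsion is obtained from Kato's perturbation theory, a comparison with the holomorphic structures of [BGS], and heat asymptotics uniform in parameters. The later higher-rank theorem of Eriksson, Freixas i Montplet and Wentworth [EFW] also uses Deligne's isometry, intersection connections and Kato's theory. I know of no other proof.

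**What is new.** The contribution is a proof that needs none of these tools. It has three steps.

1. Stokes' theorem and Abel's theorem give a closed formula for $\mathrm{LOG}_{int}$, whose mixed second derivatives are visibly constant (§4).
2. In suitable holomorphic frames, the Cappell–Miller torsion is a single determinant $\det_\zeta(ED)$, where $E$ and $D$ depend on separate variables. This holds even where cohomology jumps. Third derivatives of $\log\det_\zeta$ need no regularization, so the mixed ones vanish, as they do for matrices (§5).
3. A function on a torus with constant Laplacian is constant (§3).

No curvature or heat coefficient is computed, and Deligne's isometry for flat unitary line bundles comes out as a special case. Besides basic elliptic theory, we use Weyl's law, standard facts on Schatten classes [Si], and Seeley's continuation of the zeta function of a single operator. The last is already needed to define the torsion.

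**Credit for ideas.** Faltings [Fal] normalized metrics on determinant lines by translation-invariant curvature on the Jacobian. Continuation from the unitary locus is used in [Fay, FW], and for the Ray–Singer torsion of flat bundles in [BV]. That regularization affects a log-determinant only by a polynomial is an idea of Quillen, developed by Dang [Da]. Lemma 4 is an elementary version, and its finite-rank case is well known [KV]. The frames of §5.2 are standard for the Quillen metric; see [Q, MR].

## 2. Definitions

### 2.1. Flat bundles

Let $A^q$ be the space of smooth $(0,q)$-forms. The $L^2$ product on $A^0$ is taken with the volume form $\frac{i}{2\pi}\|\partial_z\|^2dz\wedge d\bar z$. On $A^1$ it is
$$(\alpha,\beta)=\frac i{2\pi}\int_X\bar\beta\wedge\alpha .$$

Let $W\subset A^1$ be the space of antiholomorphic forms. For $a\in W$, let $L_a$ be the trivial smooth line bundle with holomorphic structure
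$$D_a=\bar\partial+a:A^0\to A^1 .$$
These bundles form a holomorphic family over $W$. Hence $\lambda_a=\lambda(L_a)$ and $N_a=\langle L_a,L_a\otimes\omega^{-1}\rangle$ are holomorphic line bundles on $W$.

The forms $l\in W$ for which $l-\bar l$ has periods in $2\pi i\mathbb Z$ make up a lattice $\Lambda$, and $W/\Lambda$ is the Jacobian. For $l\in\Lambda$, multiplication by the unimodular function $\exp\int_p^x(\bar l-l)$ is an isomorphism
$$L_a\xrightarrow{\ \sim\ }L_{a+l}.\tag{1}$$

By Hodge theory, every character has the form $\chi(\gamma)=\exp\int_\gamma\nu$ with
$$\nu=a-\bar b,\qquad a,b\in W .$$
Then $L$ and $L^c$ are the trivial bundles with connections $d+\nu$ and $d-\nu$. As holomorphic bundles,
$$L=L_a,\qquad L^c=\overline{L_b}.$$
The pair $(a,\bar b)$ gives local holomorphic coordinates on the space of characters, and $\chi$ is unitary exactly when $a=b$. Complex conjugation interchanges the roles of $(L,a)$ and $(L^c,b)$.

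### 2.2. Deligne's isomorphism

The isomorphism $\mathcal D_L$ is obtained from
$$\langle L,M\rangle\simeq\lambda(L\otimes M)\otimes\lambda(L)^{-1}\otimes\lambda(M)^{-1}\otimes\lambda(\mathcal O),\qquad M=\omega\otimes L^{-1},$$
and the Serre dualities $\lambda(M)\simeq\lambda(L)$ and $\lambda(\omega)\simeq\lambda(\mathcal O)$. We use only the following algebraic properties [De].

- **(D1)** It is defined in families, is functorial in $L$, and commutes with base change, including complex conjugation.
- **(D2)** For $L=\mathcal O$ it matches the canonical trivializations of the two sides up to sign. (The two dualities then cancel.)

Thus $\mathcal D_a:=\mathcal D_{L_a}$ is holomorphic in $a$ and commutes with (1), and $\mathcal D=\mathcal D_a\otimes\overline{\mathcal D_b}$.

### 2.3. The intersection logarithm

Give $L\otimes\omega^{-1}$ the connection $\nabla$ induced by $d+\nu$ and the Chern connection of $\omega$. Let $\ell$ and $m$ be meromorphic sections of $L$ and $L\otimes\omega^{-1}$ with disjoint divisors. We regard $\ell$ as a function on $X$ and evaluate it multiplicatively on divisors. Put
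$$\mathrm{LOG}_{na}\langle\ell,m\rangle=\log\ell(\operatorname{div}m)-\frac i{2\pi}\int_X\frac{\nabla m}{m}\wedge\nu .\tag{2}$$
This is the definition in [FW, §3.2], where the first term is written using the equivariant function $\tilde\ell=\ell\exp\int_p^x\nu$.

Define $\mathrm{LOG}^c_{na}$ by the same formula on $\overline X$, with $-\nu$ in place of $\nu$. Then $\mathrm{LOG}_{int}=\mathrm{LOG}_{na}+\mathrm{LOG}^c_{na}$. We record it as a sesquilinear pairing
$$I_{a,b}:N_a\times N_b\to\mathbb C,\qquad I_{a,b}(\xi,\xi')=\exp\mathrm{LOG}_{int}(\xi\otimes\overline{\xi'}).$$

### 2.4. The Cappell–Miller logarithm

Cappell and Miller couple $\bar\partial^*$ to the $(1,0)$-part $\partial-\bar b$ of the connection. The resulting operator is $D_b^*$, so their Laplacians are
$$\Delta^0=D_b^*D_a,\qquad\Delta^1=D_aD_b^* .$$

Choose a finite set $\Sigma\subset\mathbb C$ containing $0$. Let $A^q=V^q\oplus Z^q$ be the spectral decomposition in which $V^q$ is the sum of the generalized eigenspaces of $\Delta^q$ with eigenvalues in $\Sigma$. Interchanging $a$ and $b$ replaces $\Delta^q$ by its adjoint. Using $\overline\Sigma$ for the adjoint gives a decomposition $A^q=V'^q\oplus Z'^q$, with
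$$Z^q=(V'^q)^\perp,\qquad Z'^q=(V^q)^\perp.\tag{3}$$

Both $D_a$ and $D_b^*$ respect the first decomposition, and $D_a:Z^0\to Z^1$ is bijective. Therefore $\lambda_a=\det V^0\otimes(\det V^1)^{-1}$, and likewise for $\lambda_b$ and $V'$. For generators $v_q\in\det V^q$ and $v'_q\in\det V'^q$, set
$$Q_{a,b}\big(v_0\otimes v_1^{-1},\,v'_0\otimes v_1'^{-1}\big)=\frac{(v_0,v_0')}{(v_1,v_1')}\ {\det}_\zeta\big(\Delta^0|Z^0\big)^{-1}.\tag{4}$$
The Cappell–Miller torsion is the element of $\lambda_a\otimes\overline{\lambda_b}$ on which $Q_{a,b}$ equals $1$, and $\mathrm{LOG}_{CM}=\log Q_{a,b}$.

In [CM] and [FW, §6] this is phrased using the complex $(V^\bullet,D_b^*)$, which is the conjugate dual of $(V'^\bullet,D_b)$. As in [FW], signs are normalized so that $Q_{a,a}$ is the Quillen metric. Independence of $\Sigma$ will follow from (11).

## 3. Proof of Theorem 1(a)

Let $E$ be a holomorphic line bundle on $W$ with a lift of the action of $\Lambda$. Call a family of nonzero sesquilinear pairings $\kappa_{a,b}:E_a\times E_b\to\mathbb C$ *Gaussian* if it has the following two properties.

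- **(G1)** For local holomorphic frames $e,e'$, the function $\log\kappa_{a,b}(e(a),e'(b))$ is holomorphic in $(a,\bar b)$, and its mixed derivatives $\partial_{a_i}\partial_{\bar b_j}$ are locally constant.
- **(G2)** $\kappa_{a,a}$ is a $\Lambda$-invariant hermitian metric.

The mixed derivatives do not depend on the frames, so they are constant on all of $W\times W$.

**Proposition 2.** *The pairing $I$ is Gaussian.*

**Proposition 3.** *The pairing $Q$ is Gaussian.*

These are proved in §4 and §5. Granting them, let $\widehat Q$ be the Gaussian pairing on $(\lambda_a\otimes\lambda_0^{-1})^{\otimes2}$ induced by $Q_{a,b}$ and $Q_{0,0}$. Since $W\times W$ is simply connected, we can write
$$I_{a,b}(\mathcal D_a\xi,\mathcal D_b\xi')=e^{h(a,b)}\,\widehat Q_{a,b}(\xi,\xi'),$$
where $h$ is entire in $(a,\bar b)$ and has constant mixed derivatives. At $a=b=0$, both pairings take the value $1$ on the canonical trivializations. By (D2) we may therefore take $h(0,0)=0$.

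By (G2) and (D1), the function $f(a)=h(a,a)$ is real and $\Lambda$-periodic. Its Laplacian
$$\sum_i\partial_{a_i}\partial_{\bar a_i}f=\sum_i\partial_{a_i}\partial_{\bar b_i}h$$
is constant, and has integral zero over $W/\Lambda$. So $f$ is harmonic on a compact torus, and $f=f(0)=0$.

The Taylor coefficients of $h$ in $(a,\bar b)$ are those of $f$ in $(a,\bar a)$. Hence $h=0$. ∎

## 4. Proof of Proposition 2

The Chern connection of the constant metric on $L_a$ is $d+a-\bar a$. Therefore
$$\frac{\nabla m}{m}=\partial\log\|m\|^2+\bar a-\bar b .$$
The first term contributes $\int_Xd\big(\log\|m\|^2\,a\big)=0$ to the integral in (2). It follows that
$$\mathrm{LOG}_{na}\langle\ell,m\rangle=\log\ell(\operatorname{div}m)-(a,a)+(a,b).$$
Adding the conjugate formula, with $a$ and $b$ interchanged, gives
$$I_{a,b}(\xi,\xi')=\varepsilon_a(\xi)\,\overline{\varepsilon_b(\xi')}\;e^{2(a,b)},\qquad\varepsilon_a\langle\ell,m\rangle:=\ell(\operatorname{div}m)\,e^{-(a,a)}.\tag{5}$$
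In particular, the squared norm of $\langle\ell,m\rangle$ for $I_{a,a}$ is $|\ell(\operatorname{div}m)|^2$. This is positive and invariant under (1), which gives (G2). For (G1), it suffices to show that $\varepsilon$ is a holomorphic trivialization of $N$.

**$\varepsilon_a$ is well defined.** The relation $\langle f\ell,m\rangle=f(\operatorname{div}m)\langle\ell,m\rangle$ is clearly respected. The other relation requires $\ell(\operatorname{div}f)=f(\operatorname{div}\ell)$ for nonconstant $f:X\to\mathbb P^1$.

The trace of $a$ under $f$ is an antiholomorphic form on $\mathbb P^1$, so it vanishes. Hence $w\mapsto\ell(f^*w)$ is a rational function, proportional to $\prod_x(w-f(x))^{\operatorname{ord}_x\ell}$. Since $\operatorname{div}\ell$ has degree zero, comparing $w=0$ with $w=\infty$ gives the relation.

**$\varepsilon$ is holomorphic.** Locally on $W$, the bundle $N$ has a holomorphic frame $\langle\ell,n\theta^{-1}\rangle$. Here $\theta$ is a fixed meromorphic $1$-form, and $\ell,n$ are meromorphic sections of the family $L_a$ in general position, with divisors étale over the base. The factor $\ell(\operatorname{div}\theta)$ is holomorphic in $a$, so we need only consider $\ell(\operatorname{div}n)e^{-(a,a)}$.

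We use Abel's theorem in the following form: there is a $1$-chain $c_0$ with boundary $\operatorname{div}n$ such that
$$\int_{c_0}\beta=-(\beta,a)\qquad\text{for all }\beta\in W.\tag{6}$$
Indeed, let $c_0$ be the preimage, under the smooth map $n:X\to\mathbb P^1$, of a generic ray from $\infty$ to $0$. Since $\bar\partial\log n=-a$, Stokes' theorem on $X\setminus c_0$ gives
$$2\pi i\int_{c_0}\bar\beta=\int_Xd\log n\wedge\bar\beta=\int_X\bar\beta\wedge a .$$
Conjugating gives (6).

Write $\ell=\hat\ell\,\exp(-\int_p^xa)$ on the universal cover, where $\hat\ell$ is meromorphic in $(x,a)$. Choose a lift $\widetilde{\operatorname{div}n}$ depending continuously on $a$, and let $c$ be a chain with this boundary. The cycle $\gamma=c-c_0$ on $X$ has periods $\int_c\beta+(\beta,a)$. These are continuous in $a$, so the integral homology class of $\gamma$ is locally constant. Thus
$$\ell(\operatorname{div}n)\,e^{-(a,a)}=\hat\ell\big(\widetilde{\operatorname{div}n}\big)\exp\Big(-\int_\gamma a\Big)$$
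is holomorphic in $a$. ∎

## 5. Proof of Proposition 3

Property (G2) holds because $Q_{a,a}$ is the Quillen metric and (1) is unitary. It remains to prove (G1). For $g=0$ we have $W=0$ and there is nothing to prove, so let $g\ge1$.

Replace $A^0$ by $\mathbb C^{g-1}\oplus A^0$ and extend $D_a$ by zero. Then $D_a$ has index $0$. This adds the same orthogonal summand $\mathbb C^{g-1}$ to $V^0$ and $V'^0$, so it changes neither $\lambda_a$ nor $Q$. Throughout, "finite rank" means of finite rank and with smooth kernel.

### 5.1. Derivatives that need no regularization

Let $P=D_0^*D_0$. Call $B$ a *perturbation* if it is a differential operator of order at most $1$ plus an operator of finite rank. We consider operators $T=P+B$ and their resolvents $R=(T+t)^{-1}$.

By Weyl's law, the $j$-th eigenvalue of $1+P$ is comparable to $j$. Also, $B'(1+P)^{-1/2}$ is bounded for every perturbation $B'$. For large $|t|$ with $\operatorname{Re}t\ge0$, this gives the Schatten norm bounds
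$$\|R\|_q=O\big(|t|^{\frac1q-1}\big)\quad(1<q\le\infty),\qquad\|B'R\|_q=O\big(|t|^{\frac1q-\frac12}\big)\quad(2<q\le\infty).\tag{7}$$
For $T=P$, they follow from $\sum_j(j+|t|)^{-r}=O(|t|^{1-r})$ for $r>1$. In general they follow from $R=(P+t)^{-1}\big(1+B(P+t)^{-1}\big)^{-1}$. They are locally uniform as $B$ varies in a finite-dimensional space.

Suppose $T$ is invertible. Its spectrum is discrete, so there is a ray $\rho$ from $0$ into the open right half-plane along which $T+t$ is invertible. The same ray works for nearby $B$. Put $\zeta_T(s)=\sum z^{-s}$, summed over the eigenvalues $z$ of $T$, with the cut along $-\rho$. Lidskii's theorem $\operatorname{Tr}R^2=\sum(z+t)^{-2}$ and Euler's beta integral give
$$\zeta_T(s)=\frac{\sin\pi s}{\pi(1-s)}\int_\rho t^{1-s}\operatorname{Tr}R^2\,dt\qquad(1<\operatorname{Re}s<2).\tag{8}$$

By Seeley's theorem [Se], $\zeta_T$ continues meromorphically and is regular at $0$. (The extra summand $\mathbb C^{g-1}$ is harmless; see the remark after the lemma.) By definition, $\det_\zeta T=\exp(-\zeta_T'(0))$. Changing $\rho$ alters finitely many terms of $\zeta_T$ and leaves $\det_\zeta T$ unchanged.

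**Lemma 4.** *Let $T_u=P+B_u$, where $B_u$ is a polynomial in $u\in\mathbb C^d$ whose coefficients are perturbations. Assume one of the following:*

*(i) $r=1$ and $T_u=T+uK$, with $K$ of finite rank;*

*(ii) $r=3$, $B_u$ has degree at most $2$, and its quadratic coefficients are bounded operators.*

*Then $\det_\zeta T_u$ is holomorphic where $T_u$ is invertible. For every multi-index $\alpha$ with $|\alpha|=r-1$,*
$$\partial^\alpha\partial_j\log{\det}_\zeta T_u=\operatorname{Tr}\,\partial^\alpha\big((\partial_jT_u)\,T_u^{-1}\big).\tag{9}$$

*Proof.* The operator $\partial^\alpha\big((\partial_jT_u)R\big)$ has trace norm $O(|t|^{-1/2})$. In case (i) it is $KR$, and this is clear. In case (ii) it is a sum of terms
$$B_1RB_2RB_3R,\qquad B_1RCR,\qquad CRB_1R,$$
with perturbations $B_i$ and bounded $C$. The bound then follows from Hölder's inequality, since (7) gives $\|B_iR\|_3=O(|t|^{-1/6})$ and $\|CR\|_{3/2}=O(|t|^{-1/3})$.

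Let $\varphi(t)$ be the trace of this operator. By Cauchy's estimates, $\varphi^{(k)}(t)=O(|t|^{-k-1/2})$ along $\rho$. We have
$$\partial_j\operatorname{Tr}R^2=-2\operatorname{Tr}\big((\partial_jT_u)R^3\big),\qquad\partial_t^2R=2R^3,$$
so $\partial^\alpha\partial_j\operatorname{Tr}R^2=-\varphi''(t)$. By (8),
$$\partial^\alpha\partial_j\,\zeta_{T_u}(s)=-\frac{\sin\pi s}{\pi(1-s)}\int_\rho t^{1-s}\varphi''(t)\,dt .$$
The right side is holomorphic in $(u,s)$ for $-\frac12<\operatorname{Re}s<2$. Its $s$-derivative at $0$ is $-\int_\rho t\varphi''\,dt=-\varphi(0)$.

Now apply Taylor's formula in $u$, with integral remainder, near a point where $T_u$ is invertible. It expresses $\zeta_{T_u}(s)$ as a polynomial $\Pi(u,s)$ of degree less than $r$ in $u$, plus a remainder holomorphic in $(u,s)$ on that strip.

For each fixed $u$, Seeley's theorem shows that $\Pi(u,s)$ continues meromorphically to the strip and is regular at $s=0$. The coefficients of $\Pi$ are linear combinations of finitely many of its values, so they have the same property. Hence $\zeta'_{T_u}(0)$ is holomorphic in $u$. Its derivatives of order $r$ come from the remainder alone, which gives (9). ∎

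*Remark.* In case (i), the proof shows without using Seeley's theorem that $\zeta_{T_u}-\zeta_{T_{u_0}}$ is holomorphic for $\operatorname{Re}s>-\frac12$ when $u$ is near $u_0$. The $u$ for which $T_u$ is invertible form the complement of a finite set in $\mathbb C$, which is connected. So finite-rank changes do not affect the continuation to $s=0$, and Seeley's theorem is needed only for operators $1\oplus T'$ with $T'$ acting on functions on $X$.

In case (i), the right side of (9) is $\partial_u\log\det(1+uKT^{-1})$. Integrating over the same connected set gives, whenever $T$ and $T+K$ are invertible,
$${\det}_\zeta(T+K)={\det}_\zeta T\cdot\det(1+KT^{-1}).\tag{10}$$

### 5.2. The torsion as a single determinant

Since $D_a$ has index $0$, near any point of $W$ there is a fixed finite-rank operator $F$ such that $D_a+F$ is invertible. Choose a finite-dimensional subspace $U\subset A^1$ containing the image of $F$, and put
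$$U_a=D_a^{-1}U=(D_a+F)^{-1}U .$$
The operators $D_a$ and $D_a+F$ induce the same bijection $A^0/U_a\to A^1/U$. Hence the subcomplex $D_a:U_a\to U$ computes the cohomology, and $\lambda_a=\det U_a\otimes(\det U)^{-1}$. For a generator $v$ of $\det U$, define
$$s_F(a)=(D_a+F)^{-1}v\otimes v^{-1}\in\lambda_a .$$
This element does not change when $U$ is enlarged, because $D_a$ and $D_a+F$ agree on the quotients.

The inverse $(D_a+F)^{-1}$ is holomorphic in $a$. So the same quasi-isomorphism holds for the complex of forms depending holomorphically on $a$, which computes the direct image of the family $L_a$. Thus $s_F$ is a local holomorphic frame of $\lambda$.

We claim that for any two such frames
$$Q_{a,b}\big(s_F(a),s_G(b)\big)=\big({\det}_\zeta T\big)^{-1},\qquad T=(D_b+G)^*(D_a+F).\tag{11}$$

Fix $a$, $b$ and $\Sigma$. Changing $F$ replaces $D_a+F$ by $(D_a+F)(1+K)$, with $K$ of finite rank. This divides $s_F(a)$ by $\det(1+K)$. By (10), it multiplies $\det_\zeta T$ by the same number. Changing $G$ has the same effect with complex conjugates. It therefore suffices to check (11) for one choice of $F$ and $G$.

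Choose $F$ vanishing on $Z^0$ such that $D_a+F$ maps $V^0$ bijectively to $V^1$. Choose $G$ in the same way for $D_b$ and the primed spaces. By (3), $G^*$ vanishes on $Z^1$ and has image in $V^0$. So $T$ preserves $V^0$ and equals $\Delta^0$ on $Z^0$.

Now take $v_1=(D_a+F)v_0$ and $v_1'=(D_b+G)v_0'$ in (4). Then
$$(v_1,v_1')=(Tv_0,v_0')=\det(T|V^0)\,(v_0,v_0'),$$
and (4) becomes $\det(T|V^0)^{-1}\det_\zeta(T|Z^0)^{-1}$. This proves (11).

### 5.3. Conclusion

Fix $F$ and $G$. Lemma 4(ii) applies to the operator $T$ of (11), with $u=(a,\bar b)$. Hence $Q$ is holomorphic. Put $E_b=(D_b+G)^*$. Then
$$(\partial_{\bar b_j}T)\,T^{-1}=(\partial_{\bar b_j}E_b)\,E_b^{-1}$$
does not depend on $a$. By (9), every first derivative of $\partial_{a_i}\partial_{\bar b_j}\log\det_\zeta T$ vanishes. This is (G1). ∎

## 6. Proof of Theorem 1(b) and (c)

### 6.1. Fay's torsion

On the factor $\lambda(\mathcal O_X)\otimes\lambda(\mathcal O_{\overline X})$, both logarithms are given by the Quillen metric. This also settles $g=0$, so let $g\ge1$. We return to the original space $A^0$.

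The spaces $\ker D_b^*$ and $\overline{\ker D_a^*}$ are the antiholomorphic and holomorphic Prym differentials with multipliers $\chi$ and $\chi^{-1}$. Let $\Omega$ be the set of $(a,b)$ where $D_a$ and $D_b$ are injective and the $L^2$ pairing of $\ker D_b^*$ with $\ker D_a^*$ is perfect. On $\Omega$, this pairing induces a logarithm $\mathrm{LOG}_{L^2}$ on $\lambda_a\otimes\overline{\lambda_b}$. The definition in [FW, §5.1] is
$$\mathrm{LOG}_Q=\mathrm{LOG}_{L^2}-\log\mathcal T(\chi),$$
where $\mathcal T$ is the holomorphic extension of the function $\det_\zeta(D_a^*D_a)$ on nontrivial unitary characters.

Since $\operatorname{im}D_a=(\ker D_a^*)^\perp$, the set $\Omega$ is exactly the locus where $\Delta^0=D_b^*D_a$ is invertible. It contains $(a,a)$ for $a\notin\Lambda$. Its complement is an analytic set, because $\Delta^0$ is a holomorphic family of Fredholm operators. So $\Omega$ is connected and dense.

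By Lemma 4, applied to $1\oplus\Delta^0$, the function $\det_\zeta\Delta^0$ is holomorphic on $\Omega$. It agrees with $\mathcal T$ where $a=b$, and hence on all of $\Omega$.

For $\Sigma=\{0\}$ we have $V^0=0$, $V^1=\ker D_b^*$ and $V'^1=\ker D_a^*$. So (4) says that $\mathrm{LOG}_{CM}=\mathrm{LOG}_Q$ on $\Omega$. By Proposition 3, $\mathrm{LOG}_{CM}$ is holomorphic everywhere, so it is the unique extension of $\mathrm{LOG}_Q$. ∎

### 6.2. Families

Let $\pi:\mathcal X\to S$ be a smooth family of curves with a section $\sigma$ and a metric on $\omega_{\mathcal X/S}$. Let $\mathcal L$ and $\mathcal L^c$ be rigidified line bundles on $\mathcal X$ and on the conjugate family, with flat relative connections of inverse holonomies.

By (a) and (b), applied to each fibre, $\mathrm{LOG}_Q=\mathrm{LOG}_{int}\circ\mathcal D$. In particular, $\mathrm{LOG}_Q$ is smooth. The Quillen connection is defined by $\nabla e/e=d\,\mathrm{LOG}_Q(e)$. It remains to check that $d\,\mathrm{LOG}_{int}$ is the tensor product of the two intersection connections.

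We recall their definition [FW0; FW, §§2 and 3.3], working locally on $S$. In the fibrewise flat frame normalized along $\sigma$, the *canonical extension* of the relative connection is $d-\int_\sigma^x\nabla_{\rm GM}\nu$. Its connection form is odd in $\nu$, so the canonical extensions on $\mathcal L$ and $\mathcal L^c$ are dual to each other. In the frames of §2.1 they are therefore $d+\hat\nu$ and $d-\hat\nu$, for a $1$-form $\hat\nu$ on $\mathcal X$ restricting to $\nu$ on the fibres.

Let $\nabla$ be the induced connection on $\mathcal L\otimes\omega_{\mathcal X/S}^{-1}$, let $\Theta$ be its curvature, and put $\mu=\nabla m/m$. The intersection connection is defined by
$$\frac{\nabla^{int}\langle\ell,m\rangle}{\langle\ell,m\rangle}=\operatorname{tr}_{\operatorname{div}m/S}\Big(\frac{d\ell}\ell+\hat\nu\Big)+\frac i{2\pi}\pi_*(\mu\wedge d\hat\nu).$$

The integral in (2) is $\pi_*(\mu\wedge\hat\nu)$. Differentiate (2), using the Poincaré–Lelong equation $\frac i{2\pi}d[\mu]=\frac i{2\pi}\Theta-\delta_{\operatorname{div}m}$. This gives
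$$d\,\mathrm{LOG}_{na}\langle\ell,m\rangle=\frac{\nabla^{int}\langle\ell,m\rangle}{\langle\ell,m\rangle}-\frac i{2\pi}\pi_*(\Theta\wedge\hat\nu).$$
On the conjugate family, $\hat\nu$, $\Theta$ and the orientation of the fibres all change sign. As observed in [FW, §4.1], the last term therefore cancels in $d\,\mathrm{LOG}_{na}+d\,\mathrm{LOG}^c_{na}$. This proves (c). ∎

## 7. The arithmetic Riemann–Roch formula

For completeness we deduce [FW, Theorem 1.3], in the same way as there.

Let $k$ be a number field. Let $\mathcal X\to\operatorname{Spec}\mathcal O_k$ be a regular arithmetic surface with a section and a hermitian dualizing sheaf $\overline\omega$. Let $\mathcal L^\sharp=(\mathcal L,\mathcal L^c)$ be a pair of rigidified line bundles. For each embedding $\tau:k\to\mathbb C$, suppose that $\mathcal L_\tau\to\mathcal X_\tau$ and $\mathcal L^c_{\bar\tau}\to\overline{\mathcal X_\tau}$ carry holomorphic connections with inverse holonomies.

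For invertible $\mathcal O_k$-modules $\mathcal N,\mathcal N^c$ with logarithms on the lines $\mathcal N_\tau\otimes\mathcal N^c_{\bar\tau}$, choose nonzero elements $n,n^c$ and put
$$\deg^\sharp=\sum_{\mathfrak p}\operatorname{ord}_{\mathfrak p}(n\otimes n^c)\log N\mathfrak p-\sum_\tau\mathrm{LOG}_\tau(n_\tau\otimes n^c_{\bar\tau}).$$
By the product formula, this is well defined modulo $\pi i\mathbb Z$, and modulo $2\pi i\mathbb Z$ if $k$ has no real embedding. Applied to Deligne pairings with $\mathrm{LOG}_{int}$, it defines the intersection numbers $(\mathcal L^\sharp,\mathcal L^\sharp)$ and $(\mathcal L^\sharp,\overline\omega)$.

Let $\delta$ be the Artin conductor term, that is, the degree of Deligne's discriminant. With $\zeta$ the Riemann zeta function, put
$$C=(2g-2)[k:\mathbb Q]\Big(\frac{\zeta'(-1)}{\zeta(-1)}+\frac12\Big).$$

**Corollary 5.** *Modulo $\pi i\mathbb Z$, and modulo $2\pi i\mathbb Z$ if $k$ has no real embedding,*
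$$12\deg^\sharp\lambda(\mathcal L^\sharp)_Q-2\delta=2(\overline\omega,\overline\omega)+6(\mathcal L^\sharp,\mathcal L^\sharp)-6(\mathcal L^\sharp,\overline\omega)-2C .$$

*Proof.* The isomorphisms $\mathcal D_{\mathcal L}$ and $\mathcal D_{\mathcal L^c}$ are defined over $\mathcal O_k$. By Theorem 1, they preserve the logarithms at every $\tau$. The degree $\deg^\sharp$ of the determinant of the trivial pair is twice the Arakelov degree $\widehat{\deg}\,\lambda(\mathcal O)_Q$. Hence
$$2\deg^\sharp\lambda(\mathcal L^\sharp)_Q-4\,\widehat{\deg}\,\lambda(\mathcal O)_Q=(\mathcal L^\sharp,\mathcal L^\sharp)-(\mathcal L^\sharp,\overline\omega).$$
Multiply by $6$ and insert the classical formula [De, GS, Sa]
$$12\,\widehat{\deg}\,\lambda(\mathcal O)_Q=(\overline\omega,\overline\omega)+\delta-C .\qquad∎$$

This classical formula is the case of the corollary in which $\mathcal L^\sharp$ is trivial. It is not used in the proof of Theorem 1.
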